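\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\def\ve{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Le{\mathcal L^\ve}
\def\bD{\mathbf D}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}

\title[Plywood structures with arbitrary twist]{Two-scale convergence for twisted microstructures and homogenization of plywood structures with arbitrary twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A twisted plywood is a stack of periodic plies of thickness $\ve$, each rotated against the previous one. The existing theory treats rotations of order $\ve$ per ply. We determine the macroscopic elasticity tensor for all twist rates, and find that it is governed by the arithmetic of the twist angle. For plies of parallel fibres the tensor exists for every fixed angle $\alpha$ and is continuous at $\alpha$ if $e^{i\alpha}$ is transcendental. For almost all fibre geometries and elastic moduli, isotropic ones included, it is discontinuous at every other angle. Near each of these angles, in particular near zero, there are infinitely many different macroscopic models, separated by the distances $\ve,\ve^{1/2},\ve^{1/3},\dots$ from $\alpha$. The analysis rests on a two-scale convergence whose unit cell is an infinite-dimensional torus.
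\end{abstract}

\maketitle

\section{Introduction}
Twisted plywood structures occur in arthropod cuticles, fish scales, bone and plant cell walls, \cite{Bouligand, Fabritius}, and are imitated in fibre-reinforced laminates. They consist of thin plies of parallel fibres, each turned by some angle against its neighbour. This angle varies between tissues, and even within one exoskeleton. A basic question about such materials is how their macroscopic stiffness depends on it.

The available mathematical results concern the slowest twist. Briane derived effective models for non-periodic fibrous materials by $H$-convergence, \cite{Briane1, Briane2}. Ptashnyk introduced the locally-periodic two-scale convergence and applied it to the elasticity of plywood structures, \cite{P1}; see \cite{P2, P3} for the corresponding unfolding method and further applications. In these plywood models the fibres have size $\ve$ and their direction is a fixed function of the height. The twist per ply is then of order $\ve$ on average, the specimen contains a bounded number of turns, and the structure is close to a periodic one near each point. A cuticle, however, contains many turns, and a manufactured laminate has a twist per ply which is not small at all. In these situations the approximation by periodic structures breaks down.

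The general theories do not provide the answer either. Results on quasi-periodic and multiscale coefficients, \cite{Kozlov, AB, NXZ, NWXZ}, involve finitely many basic frequencies. It is known in that setting that resonances between frequencies affect the effective tensor, see \cite{NXZ}. In a plywood every ply contributes a new frequency. Stochastic homogenization and the stochastic two-scale convergence, \cite{JKO, BMW, ZP}, apply to almost every member of an ergodic family, whereas here a single structure is given. The limit measures which describe it depend on the twist rate, may depend on the macroscopic variable, and need not be ergodic.

In this article we homogenize twisted plywoods for all twist rates. Let the angle between neighbouring plies be $\alpha+\delta$, where $\alpha$ is fixed and $\delta\to0$ as $\ve\to0$. The macroscopic tensor is given by one cell problem, which depends on $\alpha$, on the smallest integer $J$ with $\delta^J=O(\ve)$, and on the limit of $\delta^J/\ve$, see Theorem~\ref{th_hom}. For plies of fibres this has the following consequences.
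\begin{itemize}
\item[$\circ$] If $e^{i\alpha}$ is transcendental, the plywood has the same effective tensor as a random one, whose plies are shifted independently of each other. The effective tensor is continuous at such angles, Theorem~\ref{th_cont}.
\item[$\circ$] If $e^{i\alpha}$ is algebraic, there is a sequence of effective tensors $A_{\alpha,1},A_{\alpha,2},\dots$, which converges to the random one. For almost all geometries and moduli they are pairwise different, simultaneously for all such $\alpha$, Theorem~\ref{th_distinct}. The stiffness is then discontinuous exactly at the angles with algebraic $e^{i\alpha}$.
\item[$\circ$] For $\alpha=0$, the models of Briane and Ptashnyk are the case $J=1$. A twist $\ve^s$ per ply with $1/J<s<1/(J-1)$ leads to the tensor $A_{0,J}$.
\end{itemize}

The reason is that the plies $k+j$, taken with integer harmonics $m_j$, produce a moir\'e pattern with wave number proportional to $|\sum_j m_je^{ij(\alpha+\delta)}|$. A zero of order $r$ of the polynomial $\sum_jm_jt^j$ at $e^{i\alpha}$ gives a pattern of wavelength $\ve/\delta^r$, and there may be infinitely many such intermediate scales. The central step, Theorem~\ref{th_mult}, shows that these patterns turn with the plies and therefore act on the elastic field as horizontal layers do. Thus all intermediate scales can be treated at once.

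The definition of the two-scale convergence follows the scheme of \cite{Nguetseng, Allaire, BMW, ZP, P1}, and the role of the directions of oscillation is familiar from $H$-measures, \cite{Tartar}. For finitely many twisted layers, the relative shifts serve as a configuration space in \cite{CCL}. The compact groups which appear below are standard in algebraic dynamics, \cite{Schmidt}.

The structures are described in Section~\ref{s2}, the convergence is developed in Section~\ref{s3}, and the macroscopic equations are derived in Section~\ref{s4}. In Section~\ref{s5} we prove that the resulting models are different.

\section{Description of twisted plywood structures}\label{s2}
We write $x=(x',x_3)$ and identify $x'$ with $x_1+ix_2\in\C$, so that $m\cdot x'=\mathrm{Re}(\overline m x')$. Let $\Lambda\ne\{0\}$ be a discrete subgroup of $\C$, the group of wave vectors of one ply, and let
\[
Y=\C/\{y:\ m\cdot y\in2\pi\Z\text{ for all }m\in\Lambda\},\qquad I=[-\tfrac12,\tfrac12),\qquad \mathbb S=\R/2\pi\Z .
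\]
The torus $Y$ has dimension one for plies of fibres and two for woven or cellular plies. The stiffness of a ply with orientation $\theta$ is a measurable field $A(\theta,y,z)$, $(y,z)\in Y\times I$, of elasticity tensors with the usual symmetries. We assume that $c_1\Id\le A\le c_2\Id$ on symmetric matrices, with $c_1>0$, and that $A$ is continuous in $\theta$ uniformly in $(y,z)$. The constituents may thus rotate with the ply or keep their orientation.

The $k$-th ply is the set where $x_3/\ve-k\in I$, and we denote by $k(x_3)$ the index of the ply at height $x_3$. The orientations and the elasticity tensor are
\begin{equation}\label{model}
\theta_k=k\alpha+\lambda\gamma(\ve k),\qquad
E^\ve(x)=A\Big(\theta_k,\frac{e^{-i\theta_k}x'}{\ve},\frac{x_3}\ve-k\Big),\quad k=k(x_3).
\end{equation}
Here $\alpha\in\mathbb S$ and $\gamma\in C^\infty(\R)$ are fixed, while $\lambda=\lambda_\ve\geq0$ satisfies $\delta:=\ve\lambda\to0$. If $\lambda_\ve$ is unbounded, we assume that $\gamma'$ has no zeros. Any sequence of plywoods with constant twist angles $\alpha_\ve$ has a subsequence of this form, with $\gamma(s)=\pm s$ and $\delta=|\alpha_\ve-\alpha|$. The non-periodic plywood of \cite{P1} corresponds to $\alpha=0$ and $\lambda=1$.

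After passing to a subsequence, $\delta^r/\ve$ has a limit in $[0,\infty]$ for every integer $r\ge1$. We assume this throughout and set
\begin{equation}\label{level}
J=\min\{r\ge1:\ \lim\delta^r/\ve<\infty\},\qquad \beta=\lim\delta^J/\ve ,
\end{equation}
with $J=\infty$ and $\beta=0$ if no such $r$ exists. Notice that $\lambda\to\beta$ if $J=1$, and $\lambda\to\infty$ if $J\ge2$.

In a bounded Lipschitz domain $\Omega\subset\R^3$, with $G\in L^2(\Omega)^3$ and $g\in H^1(\Omega)^3$, we consider
\begin{equation}\label{micro}
-\mathrm{div}\,\big(E^\ve e(u^\ve)\big)=G\quad\text{in }\Omega,\qquad u^\ve=g\quad\text{on }\partial\Omega,
\end{equation}
where $e(u)$ is the symmetric gradient. By Korn's inequality the solution is unique and bounded in $H^1(\Omega)^3$.

\smallskip
{\it Example.} For fibres of radius $a$ and spacing $b$, where $0<2a<\min\{1,b\}$, we take $\Lambda=\kappa\Z$ with $\kappa=2\pi/b$, so that $Y=\R/b\Z$, and
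\begin{equation}\label{fibre}
A=E_1\chi+E_2(1-\chi),\qquad \chi(y,z)=1\ \text{ if }y^2+z^2\le a^2,\quad \chi(y,z)=0\ \text{ otherwise},
\end{equation}
for $|y|\le b/2$. The tensors $E_1$ and $E_2$ are constant. The geometry of \cite{P1} has $b=1$.

\smallskip
Let $\mathcal P$ be the additive group of Laurent polynomials $P(t)=\sum_jm_jt^j$ with $m_j\in\Lambda$. We put $\zeta=e^{i\alpha}$ and denote by $\ord P$ the multiplicity of $\zeta$ as a zero of $P$, with $\ord0=\infty$. The angle $\alpha$ is called \emph{resonant} if $P(\zeta)=0$ for some $P\in\mathcal P\setminus\{0\}$. The resonant angles form a countable set which contains $2\pi\mathbb Q$. For fibres they are exactly the angles with algebraic $\zeta$.

\section{Two-scale convergence for twisted microstructures}\label{s3}
The fast variable records the orientation of the current ply, the lateral positions of all plies, and the height within the current ply. It belongs to $Z=\mathbb S\times Y^\Z\times I$, and at the point $x$ it equals
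\[
\omega^\ve(x)=\Big(\theta_k,\ \big(e^{-i\theta_{k+j}}x'/\ve\big)_{j\in\Z},\ x_3/\ve-k\Big),\qquad k=k(x_3).
\]
Thus $E^\ve=\mathbf A(\omega^\ve)$, where $\mathbf A(\theta,y,z)=A(\theta,y_0,z)$. The group $\R^3$ acts on $Z$ by
\[
T_s(\theta,y,z)=\Big(\theta+l\alpha,\ \big(y_{j+l}+e^{-i(\theta+(j+l)\alpha)}s'\big)_{j\in\Z},\ z+s_3-l\Big),
\]
where the integer $l$ is determined by $z+s_3-l\in I$. The characters of $Y^\Z$ are $w_P(y)=\exp(i\sum_jm_j\cdot y_j)$, $P\in\mathcal P$, and
\begin{equation}\label{horizontal}
w_P\circ T_{(s',0)}=\exp\big(i\,(e^{i\theta}P(\zeta))\cdot s'\big)\,w_P .
\end{equation}

For each $x\in\R^3$ we define a probability measure $\mu_x$ on $Z$. Consider the compact group
\[
X_J=\{y\in Y^\Z:\ w_P(y)=1\text{ whenever }\ord P\ge J\}.
\]
Let $\nu_x$ be the uniform measure on $\mathbb S$ if $J\geq2$, and the Haar measure of the closure of $\alpha\Z$, translated by $\beta\gamma(x_3)$, if $J=1$. Take independent $\theta$, $\tilde y$, $z$, distributed according to $\nu_x$, the Haar measure of $X_J$ and the Lebesgue measure on $I$. Then $\mu_x$ is the law of $(\theta,y,z)$, where
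\begin{equation}\label{measure}
y_j=\tilde y_j+\frac{\beta}{J!}\big(-ij\gamma'(x_3)\big)^Je^{-i(\theta+j\alpha)}x' .
\end{equation}
The last term is omitted if $\beta=0$. With $c_r(P)=\frac1{r!}\sum_jm_j\zeta^jj^r$, the conditional mean of $w_P$ given $(\theta,z)$ is
\begin{equation}\label{condmean}
0\quad\text{if }\ord P<J,\qquad\quad \exp\Big(i\beta\big(c_J(P)(i\gamma'(x_3))^Je^{i\theta}\big)\cdot x'\Big)\quad\text{if }\ord P\ge J.
\end{equation}
In particular $y_0$ is uniformly distributed on $Y$ and independent of $(\theta,z)$. We write $\mathcal H=L^2(\R^3\times Z,d\mu_x\,dx)$ and $\langle f\rangle(x)=\int_Zf(x,\omega)\,d\mu_x$.

A \emph{test function} is a function $\psi(x,\theta,y,z)$ with compact support in $x$, for which $I$ can be divided into finitely many intervals such that $\psi$ is uniformly continuous when $z$ stays in one of them. Test functions form an algebra, dense in $\mathcal H$ and stable under $\psi\mapsto\psi\circ T_s$. By the Stone--Weierstrass theorem each of them is a uniform limit of linear combinations of \emph{monomials}
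\begin{equation}\label{monomial}
\varphi(x)\,h(z)\,e^{il\theta}\,w_P(y),\qquad \varphi\in C_0^\infty(\R^3),\quad l\in\Z,\quad P\in\mathcal P,
\end{equation}
with supports in a fixed ball, where $h$ is the characteristic function of an interval. We set $(\Le\psi)(x)=\psi(x,\omega^\ve(x))$.

\begin{definition}
A bounded sequence $\{f^\ve\}$ in $L^2(\R^3)$ converges two-scale to $f\in\mathcal H$ if
\[
\lim_{\ve\to0}\int_{\R^3}f^\ve\,\Le\psi\,dx=\int_{\R^3}\langle f\psi\rangle\,dx
\]
for all test functions $\psi$. The convergence is strong if in addition $\|f^\ve\|_{L^2}\to\|f\|_{\mathcal H}$.
\end{definition}

Two-scale convergence implies $f^\ve\rightharpoonup\langle f\rangle$ in $L^2(\R^3)$.

Lemma~\ref{l_equi} below shows that every $\mu_x$ is invariant under $T_s$. Hence $f\mapsto f\circ T_s$ is a unitary group $e^{is\cdot\bD}$ on each $L^2(Z,\mu_x)$, and on $\mathcal H$. It is strongly continuous, as one checks on test functions. For a bounded Borel function $M$ on $\R^3$ the spectral theorem defines $M(\bD)$, which acts in $\omega$ for each fixed $x$. By $M(D)$, $D=-i\nabla$, we denote the usual Fourier multiplier on $L^2(\R^3)$.

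The two main results of this section are a compactness theorem and a formula for the action of Fourier multipliers on two-scale limits.

\begin{theorem}\label{th_comp}
Every bounded sequence in $L^2(\R^3)$ has a two-scale convergent subsequence.
\end{theorem}

\begin{theorem}\label{th_mult}
Let $M$ be a matrix-valued function which is smooth, even and homogeneous of degree zero on $\R^3\setminus\{0\}$, and put $M(0)=M(e_3)$. If $f^\ve\to f$ two-scale, then
\begin{equation}\label{mult}
M(D)f^\ve\to M(\bD)\big(f-\langle f\rangle\big)+M(D)\langle f\rangle\qquad\text{two-scale}.
\end{equation}
If the first convergence is strong, so is the second.
\end{theorem}

The convention $M(0)=M(e_3)$ matters, because $\mu_x$ need not be ergodic. It expresses that all oscillations on intermediate scales are vertical. We first prove two lemmas.

\begin{lemma}\label{l_freq}
In the $k$-th ply we have $w_P(\omega^\ve(x))=e^{i\Xi_k\cdot x'}$, where $\Xi_k=\ve^{-1}\sum_jm_je^{i\theta_{k+j}}$. For every integer $0\le r\le\min\{\ord P,J\}$,
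\begin{equation}\label{freq}
\Xi_k=\frac{\delta^r}{\ve}\,c_r(P)\big(i\gamma'(\ve k)\big)^re^{i\theta_k}+o\Big(1+\frac{\delta^r}\ve\Big),
\end{equation}
uniformly for bounded $\ve k$. Thus $|\Xi_k|\to\infty$ if $\ord P<J$, and $\Xi_k$ is bounded otherwise.
\end{lemma}

\begin{proof}
The first statement follows from the definitions. With $F=e^{i\lambda\gamma}$ we have $\ve\Xi_k=\zeta^k\sum_jm_j\zeta^jF(\ve k+\ve j)$. The inequality $\ord P\ge r$ is equivalent to $c_0(P)=\dots=c_{r-1}(P)=0$. Taylor's formula therefore gives
\[
\Xi_k=\ve^{r-1}\zeta^kc_r(P)F^{(r)}(\ve k)+O\big(\ve^r(1+\lambda)^{r+1}\big).
\]
This is \eqref{freq} if $r=0$, or if $r=1$ and $\lambda$ is bounded. In the remaining cases $\lambda\to\infty$, and we use $F^{(r)}=(i\lambda\gamma')^rF+O(\lambda^{r-1})$. The last statement follows with $r=\min\{\ord P,J\}$, being trivial for $P=0$.
\end{proof}

We also need an estimate for the angles. Let $l\neq0$, and let $S$ be an interval of length $\ell$ in a fixed bounded set. Then
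\begin{equation}\label{angles}
\Big|\frac1\ell\int_Se^{il\theta_{k(x_3)}}dx_3\Big|\le
\begin{cases}
C_l(\delta+\ve/\ell)&\text{if }\zeta^l\ne1,\\
C_l\delta+C/(|l|\lambda\ell)&\text{if }\zeta^l=1\text{ and }J\ge2 .
\end{cases}
\end{equation}
Indeed, a shift by $\ve$ multiplies the integrand by $\zeta^l+O(\delta)$ and changes its average by $O(\ve/\ell)$. This proves the first line. If $\zeta^l=1$, the integrand is $e^{il\lambda\gamma(x_3)}+O(\delta)$, and an integration by parts proves the second.

\begin{lemma}\label{l_equi}
For every test function $\psi$ and every $s\in\R^3$,
\begin{equation}\label{equi}
\int_{\R^3}\Le\psi\,dx\to\int_{\R^3}\langle\psi\rangle\,dx,\qquad
\big\|(\Le\psi)(\cdot+\ve s)-\Le(\psi\circ T_s)\big\|_{L^\infty}\to0 .
\end{equation}
Every $\mu_x$ is invariant under $T_s$. If $f^\ve\to f$ two-scale, then $E^\ve f^\ve\to\mathbf Af$ two-scale.
\end{lemma}

\begin{proof}
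The function $e^{il\theta_{k(x_3)}}$ converges weakly to $\int e^{il\theta}d\nu_x$. This follows from \eqref{angles}, except when $J=1$ and $\zeta^l=1$, and in that case it converges locally uniformly to $e^{il\beta\gamma(x_3)}$. Across each ply $\theta_k$ is constant and $z$ runs through $I$ with constant speed. Hence the first convergence in \eqref{equi} holds for all test functions independent of $y$.

Now let $\psi$ be a monomial \eqref{monomial}. If $\ord P<J$, then $\langle\psi\rangle=0$. Moreover $\int\Le\psi\,dx'\to0$ uniformly in $x_3$, since $|\Xi_k|\to\infty$. If $\ord P\ge J$, then by \eqref{freq} with $r=J$ we may replace $w_P$ by the exponential in \eqref{condmean}, with a uniformly small error in $\Le\psi$ and without changing $\langle\psi\rangle$. The resulting test function is independent of $y$. By density, the first convergence holds for all $\psi$.

The points $\omega^\ve(x+\ve s)$ and $T_s\omega^\ve(x)$ have the same coordinate $z$. Since $\theta_{k+j}-\theta_k-j\alpha=O(\delta)$ for fixed $j$, each of their other coordinates differs by $O(\delta)$. This proves the second convergence. Together they give $\int\langle\psi\circ T_s\rangle dx=\int\langle\psi\rangle dx$, and so $\mu_x$ is invariant, first for almost every $x$ and then, by continuity, for all $x$.

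For the last statement choose a continuous $A'$ such that $\sup_\theta\|A-A'\|_{L^2(Y\times I)}\le\tau$. Each ply is periodic, so $\limsup\|E^\ve-\mathbf A'(\omega^\ve)\|_{L^2(B)}\le C_B\tau$ on every ball $B$. Also $\|\mathbf A-\mathbf A'\|_{L^2(\mu_x)}\le\tau$, because $y_0$ is uniformly distributed. Since $\mathbf A'\psi$ is a test function, it remains to let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_comp}]
Applying \eqref{equi} to $|\psi|^2$ we get $\|\Le\psi\|_{L^2}\to\|\psi\|_{\mathcal H}$. By a diagonal argument, along a subsequence the integrals $\int f^\ve\Le\psi\,dx$ converge for all test functions. The limit is a linear functional bounded by $C\|\psi\|_{\mathcal H}$, and the Riesz theorem provides $f$.
\end{proof}

If $f^\ve\to f$ strongly, expanding the square gives $\|f^\ve-\Le\psi\|_{L^2}\to\|f-\psi\|_{\mathcal H}$ for each test function $\psi$. It follows, as in the periodic case \cite{Allaire}, that the scalar product of a two-scale convergent and a strongly two-scale convergent sequence converges to the scalar product of the limits. In particular, strong convergence is stable under sums.

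\begin{proof}[Proof of Theorem~\ref{th_mult}]
The transpose of the operator on the right of \eqref{mult} is the same operator with symbol $M^T$. So the statement on strong convergence implies the other one by duality. All operators involved are uniformly bounded. Hence it suffices to take $f^\ve=\Le\psi$, where $\psi$ is a monomial \eqref{monomial} times a constant vector. The theorem is obvious for constant $M$, so we may assume $M(e_3)=0$. Then
\begin{equation}\label{symbol}
|M(\xi)|\le C\min\{1,|\xi'|/|\xi_3|\},\qquad M(0,\xi_3)=0 .
\end{equation}

\emph{Case 1: $P(\zeta)\ne0$.} Here $\langle\psi\rangle=0$. Choose $\vartheta\in C_0^\infty(0,\infty)$ equal to one near $|P(\zeta)|$. By \eqref{horizontal} we have $\vartheta(|\bD'|)\psi=\psi$. On each horizontal plane $\Le\psi$ is a multiple of $\varphi\,e^{i\Xi_k\cdot x'}$, and $\ve|\Xi_k|\to|P(\zeta)|$ uniformly. Therefore $\vartheta(\ve|D'|)\Le\psi-\Le\psi\to0$ in $L^2$. By \eqref{symbol} and homogeneity, the function $M(\xi)\vartheta(|\xi'|)$ belongs to $H^2(\R^3)$. It is thus of the form $\int\mathcal K(s)e^{is\cdot\xi}ds$ with $\mathcal K\in L^1(\R^3)$. Since $M(D)=M(\ve D)$, we obtain
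\begin{equation}\label{conv}
M(D)\Le\psi=\int\mathcal K(s)\,(\Le\psi)(\cdot+\ve s)\,ds+o(1),\qquad M(\bD)\psi=\int\mathcal K(s)\,\psi\circ T_s\,ds,
\end{equation}
where the error tends to zero in $L^2$. By Lemma~\ref{l_equi}, $(\Le\psi)(\cdot+\ve s)\to\psi\circ T_s$ strongly two-scale for each $s$. Dominated convergence in $s$, and in the double integral for the squared norm, gives $M(D)\Le\psi\to M(\bD)\psi$ strongly.

In the remaining cases $P(\zeta)=0$. Then $\psi$ is invariant under horizontal translations, and $M(\bD)(\psi-\langle\psi\rangle)=0$ by \eqref{symbol}. We have to show that $M(D)F^\ve\to0$ in $L^2$, where $F^\ve=\Le\psi-\langle\psi\rangle$. Let $\mathcal S_\ell F(x)=\ell^{-1}\int_0^\ell F(x',x_3+t)\,dt$. The symbol of $\mathcal S_\ell$ has modulus at least $1/2$ for $|\xi_3|\le1/\ell$, and $|M(\xi)|\le C\ell|\xi'|$ for $|\xi_3|>1/\ell$. Hence
\begin{equation}\label{vertical}
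\|M(D)F^\ve\|_{L^2}\le C\|\mathcal S_\ell F^\ve\|_{L^2}+C\ell\,\|\nabla'F^\ve\|_{L^2}\qquad\text{for all }\ell>0 .
\end{equation}

\emph{Case 2: $\ord P\ge J$.} The $\Xi_k$ are bounded and $\langle\psi\rangle$ is Lipschitz in $x'$, so $\|\nabla'F^\ve\|_{L^2}\le C$. Also $F^\ve\rightharpoonup0$ by \eqref{equi}. For fixed $\ell$ the functions $\mathcal S_\ell F^\ve$ are bounded in $H^1$ and supported in a fixed ball, so they tend to zero in $L^2$. We let $\ve\to0$ and then $\ell\to0$ in \eqref{vertical}.

\emph{Case 3: $1\le r=\ord P<J$.} Now $\langle\psi\rangle=0$, $\lambda\to\infty$ and $\delta^r/\ve\to\infty$. Fix $\tau>0$ and take $\ell=\tau/\lambda$, so that $\ell\to0$ and $\ve/\ell\to0$. By \eqref{freq},
\[
\ell\,\|\nabla'F^\ve\|_{L^2}\le C\ell\,\delta^r/\ve=C\tau\delta^{r-1}\le C\tau .
\]
It remains to show that $\mathcal S_\ell F^\ve\to0$. Let $S=(x_3,x_3+\ell)$, and let $\nu$ be the distribution of $\theta_{k(t)}$ for $t$ uniformly distributed in $S$. By \eqref{angles}, $|\hat\nu(l)|\le C/(|l|\tau)+o(1)$ for $l\ne0$. The Fej\'er kernel of degree $L$ is nonnegative, and at least $cL$ on $[-1/L,1/L]$. Hence the proportion of pairs $(t,t')\in S^2$ with $\mathrm{dist}(\theta_{k(t)},\theta_{k(t')})\le1/L$ is at most
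\[
\frac CL\sum_{|l|<L}|\hat\nu(l)|^2\le\frac{C(1+\tau^{-2})}L+o(1).
\]
For all other pairs, \eqref{freq} and $\gamma'\neq0$ give $|\Xi_{k(t)}-\Xi_{k(t')}|\ge c(\delta^r/\ve)(L^{-1}-o(1))\to\infty$. For these pairs $\int F^\ve(x',t)\cdot\overline{F^\ve(x',t')}\,dx'\to0$ uniformly, and for the exceptional pairs this integral is bounded. All estimates are uniform for bounded $x_3$. Averaging over $S^2$ and integrating in $x_3$ yields $\limsup\|\mathcal S_\ell F^\ve\|^2_{L^2}\le C(1+\tau^{-2})/L$. We let $L\to\infty$, and then $\tau\to0$ in \eqref{vertical}.
\end{proof}

\section{Homogenization of twisted plywood structures}\label{s4}
We return to problem \eqref{micro}. Let $p\odot q=\frac12(p\otimes q+q\otimes p)$, and let $\Gamma(\xi)$ be the orthogonal projection of the symmetric matrices onto $\{p\odot\xi:p\in\R^3\}$:
\begin{equation}\label{Gamma}
\Gamma(\xi)\sigma=2\frac{(\sigma\xi)\odot\xi}{|\xi|^2}-\frac{\xi\cdot\sigma\xi}{|\xi|^4}\,\xi\otimes\xi,\qquad \Gamma(0)=\Gamma(e_3).
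\end{equation}
Denote by $\mathcal E_x$ the closure, in the space of symmetric matrix fields in $L^2(Z,\mu_x)$, of the fields
\begin{equation}\label{strains}
e_\omega(\phi)+e_3\odot\phi_0 .
\end{equation}
Here $\phi$ is a vector field in the domain of $\bD$, and $e_\omega(\phi)$ is the symmetric gradient of $s\mapsto\phi\circ T_s$ at $s=0$. The vector field $\phi_0$ is invariant under all $T_s$ and has zero mean. The second term in \eqref{strains} is the strain fluctuation of a horizontally layered medium, as in \cite{Backus}. Considering separately the spectral subspaces $\{\xi\neq0\}$ and $\{\xi=0\}$ of $\bD$, we see that the orthogonal projection onto $\mathcal E_x$ is
\begin{equation}\label{Pi}
\Pi f=\Gamma(\bD)\big(f-\langle f\rangle\big).
\end{equation}
For symmetric matrices $F$ the cell problem
\begin{equation}\label{cell}
F:A^{\rm hom}(x)F=\min_{\mathbf e\in\mathcal E_x}\int_Z(F+\mathbf e):\mathbf A\,(F+\mathbf e)\,d\mu_x
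\end{equation}
defines a tensor with $c_1\Id\le A^{\rm hom}\le c_2\Id$. The minimizer is characterised by $\Pi\mathbf A(F+\mathbf e)=0$, and $A^{\rm hom}F=\langle\mathbf A(F+\mathbf e)\rangle$. Solving this equation in $\mathcal H$, for all $x$ in a ball at once, shows that $A^{\rm hom}$ is measurable.

Along a subsequence, $u^\ve\rightharpoonup u$ in $H^1(\Omega)^3$. We extend $u^\ve-g$ by zero. By Theorem~\ref{th_comp} we may assume that $f^\ve=e(u^\ve-g)$ converges two-scale to some $f$, and then $\langle f\rangle=e(u-g)$. Since $\Gamma(D)f^\ve=f^\ve$ and $\Gamma(D)\langle f\rangle=\langle f\rangle$, Theorem~\ref{th_mult} gives $f-\langle f\rangle=\Pi f$. Thus $\mathbf e(x,\cdot):=f-\langle f\rangle$ belongs to $\mathcal E_x$ for almost every $x$. By Lemma~\ref{l_equi} the stresses $\sigma^\ve=E^\ve e(u^\ve)$ converge two-scale in $\Omega$ to $\sigma=\mathbf A(e(u)+\mathbf e)$.

Let $\varphi\in C_0^\infty(\Omega)$. By \eqref{micro}, $\mathrm{div}(\varphi\sigma^\ve)$ is bounded in $L^2$. In view of \eqref{Gamma}, the sequence $\Gamma(D)(\varphi\sigma^\ve)$ is then bounded in $H^1(\R^3)$, so its two-scale limit is independent of $\omega$. By Theorem~\ref{th_mult} this limit is $\varphi\,\Pi\sigma+\Gamma(D)\langle\varphi\sigma\rangle$. As $\Pi\sigma$ has zero mean, we conclude that $\Pi\sigma=0$. Hence $\mathbf e(x,\cdot)$ solves the cell problem with $F=e(u)(x)$, and $\sigma^\ve\rightharpoonup\langle\sigma\rangle=A^{\rm hom}e(u)$. The limit problem has a unique solution, so the whole sequence converges, and we have proved

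\begin{theorem}\label{th_hom}
For the plywood structure \eqref{model}, with $J$ and $\beta$ given by \eqref{level}, the solutions of \eqref{micro} converge weakly in $H^1(\Omega)^3$ to the solution of
\[
-\mathrm{div}\,\big(A^{\rm hom}(x)e(u)\big)=G\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega,
\]
and $E^\ve e(u^\ve)\rightharpoonup A^{\rm hom}e(u)$ in $L^2(\Omega)$. The tensor $A^{\rm hom}$ is given by the cell problem \eqref{cell} with the measure \eqref{measure}.
\end{theorem}

If $\beta=0$, the tensor $A^{\rm hom}$ is constant and independent of $\gamma$. We denote it by $A_{\alpha,J}$. In particular $A_{\alpha,1}$ is the effective tensor of the plywood with fixed twist $\alpha$. Since $X_\infty=Y^\Z$, the tensor $A_{\alpha,\infty}$ describes plies with independent, uniformly distributed lateral shifts.

\smallskip
{\it Example.} For fibres and algebraic $\zeta$, let $Q$ be the primitive minimal polynomial of $\zeta$ over $\Z$. By Gauss's lemma, $X_J$ consists of the sequences in $\R/b\Z$ which satisfy the linear recurrence with characteristic polynomial $Q^J$. If $\cos\alpha=3/5$, then $X_1$ is the solenoid $5y_{j+2}-6y_{j+1}+5y_j=0$. If $\alpha=0$, then $X_J$ is the $J$-dimensional torus of sequences which are polynomials in $j$ of degree less than $J$. For $\alpha=0$ and $\lambda=1$, formula \eqref{measure} gives $y_j=y_0+j\gamma'(x_3)\,(ie^{i\theta})\cdot x'$ with $\theta=\gamma(x_3)$. This is the sheared periodic cell found in \cite{Briane1, P1}.

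\smallskip
Theorem~\ref{th_hom} states that $E^\ve$ $H$-converges to $A^{\rm hom}$. On the tensor fields with bounds $c_1,c_2$, $H$-convergence is induced by a metric $d$. It is implied by convergence in $L^1(\Omega)$, and for constant tensors it is the ordinary convergence, see \cite{Allaire2, JKO}. This allows us to study the dependence on the angle by diagonal arguments.

\begin{theorem}\label{th_cont}
If $\alpha$ is not resonant, then $A^{\rm hom}=A_{\alpha,\infty}$ for all admissible $\lambda$ and $\gamma$. For every $\alpha$,
\begin{equation}\label{limits}
\lim_{\alpha'\to\alpha,\ \alpha'\neq\alpha}A_{\alpha',1}=\lim_{J\to\infty}A_{\alpha,J}=A_{\alpha,\infty}.
\end{equation}
Consequently $\alpha\mapsto A_{\alpha,\infty}$ is continuous, and $\alpha\mapsto A_{\alpha,1}$ is continuous at every non-resonant angle. For each $\tau>0$ only finitely many $\alpha\in\mathbb S$ satisfy $|A_{\alpha,1}-A_{\alpha,\infty}|>\tau$.
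\end{theorem}

\begin{proof}
If $\alpha$ is not resonant, then $X_J=Y^\Z$ and $\alpha\Z$ is dense in $\mathbb S$. So $\mu_x$ is the uniform measure on $Z$ for all $J$ and $\beta$.

Let $\alpha_n=\alpha\pm\delta_n$ with a fixed sign and $0<\delta_n\to0$. By Theorem~\ref{th_hom} we can choose $\ve_n\le\delta_n^n$ so small that the plywood with twist $\alpha_n$ and thickness $\ve_n$ is within distance $1/n$ of $A_{\alpha_n,1}$. These plywoods form a sequence \eqref{model} with $\gamma(s)=\pm s$ and $J=\infty$, which converges to $A_{\alpha,\infty}$. This identifies the first limit in \eqref{limits}.

For $n\ge2$ the plywoods with twist $\alpha+\delta$ and thickness $\ve=\delta^{n-1/2}$ converge to $A_{\alpha,n}$ as $\delta\to0$. Choose one of them with $\delta\le1/n$ and within distance $1/n$ of $A_{\alpha,n}$. As $n\to\infty$ we again obtain a sequence with $J=\infty$, which identifies the second limit.

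Finally, if a function on a circle has a limit at every point, then these limits form a continuous function. By compactness, the two functions differ by more than $\tau$ only on a finite set.
\end{proof}

\begin{rem*}
If $\alpha$ is not resonant, or if $J=\infty$, each ply may be translated laterally in an arbitrary way without changing the limit. Indeed, this only multiplies $w_P(\omega^\ve)$, for $P\ne0$, by a constant of modulus one in each ply. Such $P$ satisfy $\ord P<J$, and for them the proofs above are not affected by these constants.
\end{rem*}

\section{Resonant twist angles}\label{s5}
We now show that the resonances do change the stiffness, even for the simple plies \eqref{fibre}. We say that a ply \emph{separates resonances} if, for every $\alpha$ with algebraic $e^{i\alpha}$, the tensors $A_{\alpha,J}$, $1\le J\le\infty$, are pairwise different.

\begin{theorem}\label{th_distinct}
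Consider plies of circular fibres \eqref{fibre}.
\begin{itemize}
\item[(i)] Let $b>0$ be arbitrary. For all but countably many radii $a$, the ply separates resonances for almost every pair of positive definite tensors $(E_1,E_2)$.
\item[(ii)] Let $b>0$ lie outside a certain countable set. For all but countably many radii $a$, the ply separates resonances for almost every pair of isotropic positive definite tensors $(E_1,E_2)$.
\end{itemize}
\end{theorem}

The proof uses the classical expansion in powers of the contrast, see \cite{Milton}. We identify the first coefficient at which two models can differ. It is an infinite sum over moir\'e patterns, and the main point is to exclude cancellation in this sum.

Fix an algebraic $\zeta$ and $1\le J<J'\le\infty$. A \emph{chain} of length $q$ is a list of integers $(k_1,m_1;\dots;k_q,m_q)$ with $k_1=0$. With a chain we associate
\[
P=\sum_{j=1}^qm_jt^{k_j},\qquad p_j=\sum_{l>j}m_l\zeta^{k_l},\qquad d_j=k_{j+1}-k_j .
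\]
Let $n\ge2$ be the least number of nonzero coefficients of an integer Laurent polynomial with $J\le\ord P<J'$. Let $\mathcal C$ be the set of chains of length $n$ with $J\le\ord P<J'$. By minimality, in such a chain the $k_j$ are distinct and the $m_j$ are nonzero. Moreover $p_0=p_n=0$. For $\xi'\in\R^2\setminus\{0\}$ and $s\neq0$ we put
\[
v(\xi',s)=\big(\xi'/|\xi'|,\,-i\sgn s\big)\in\C^3,\qquad v_j=v(p_j,d_j),
\]
where $p_j$ is regarded as a real vector. Dot products in $\C^3$ are bilinear, so that $v_j\cdot v_{j+1}$ is the real number $\cos\angle(p_j,p_{j+1})-\sgn(d_jd_{j+1})$.

\begin{lemma}\label{l_chain}
There is a chain in $\mathcal C$ with $p_j\ne0$ for $1\le j\le n-1$ and $v_j\cdot v_{j+1}\ne0$ for $1\le j\le n-2$. If $\zeta$ is a root of unity, then $n=J+1$.
\end{lemma}

\begin{proof}
Suppose that $\zeta$ is not a root of unity, and take any chain in $\mathcal C$. The vectors $m_j\zeta^{k_j}$ are pairwise non-parallel and their sum is zero. Reorder the terms according to the arguments of these vectors, and multiply $P$ by a power of $t$ to restore $k_1=0$. Then $0,p_1,\dots,p_{n-1}$ are the vertices of a strictly convex polygon. Hence $p_j\neq0$ and $|\cos\angle(p_j,p_{j+1})|<1$, which gives the claim.

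Suppose that $\zeta^q=1$, $q\ge1$. By the Vandermonde determinant, a polynomial with $n$ terms has no nonzero root of multiplicity $n$ or more. Thus $n\ge J+1$, and $P=(1-t^q)^J$ shows that $n=J+1$. Listing its terms by increasing degree, we get $d_j=q$ and $p_j=(-1)^j\binom{J-1}{j-1}$. Therefore $v_j\cdot v_{j+1}=-2$.
\end{proof}

For $\rho=|\xi'|>0$ we write $\Gamma(\xi',\xi_3)-\Gamma(e_3)=\int K(\xi',s)e^{i\xi_3s}ds$, and we set $K(0,s)=0$. The function \eqref{Gamma} has double poles at $\xi_3=\pm i\rho$, and the residue theorem gives
\begin{equation}\label{kernel}
K(\xi',s)=\rho\,e^{-\rho|s|}\Big(K_0-\frac{\rho|s|}4\,v\otimes v\otimes v\otimes v\Big),\qquad v=v(\xi',s),
\end{equation}
where $K_0$ is a bounded function of $\xi'/\rho$ and $\sgn s$. In particular $\int|K(\xi',s)|\,ds\le C$. With $N=e_3\otimes e_3$ we have $N:\Gamma(\xi)N=1-\rho^4/|\xi|^4$, and so
\begin{equation}\label{kernel33}
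N:K(\xi',s)N=-\frac\rho4\,(1+\rho|s|)\,e^{-\rho|s|}.
\end{equation}

We take $E_2=\Id$ and $E_1=\Id+\eta H$, where $H=N\otimes N$ for part (i) and $H=\Id$ for part (ii). In both cases $HN=N$, and $H$ is invariant under rotations about $e_3$.

\begin{lemma}\label{l_series}
As $\eta\to0$,
\[
N:(A_{\alpha,J}-A_{\alpha,J'})N=(-1)^{n-1}(a^2/b)^n\,\Phi(a,\kappa)\,\eta^n+O(\eta^{n+1}).
\]
For each $\kappa$, the function $\Phi(\cdot,\kappa)$ extends analytically to $-1/2<a<1/2$, and
\begin{equation}\label{Phi0}
\Phi(0,\kappa)=\pi^n\sum_{\mathcal C}N:K(\kappa p_1,d_1)H\,K(\kappa p_2,d_2)H\cdots K(\kappa p_{n-1},d_{n-1})N .
\end{equation}
Moreover $\sum_{\mathcal C}\prod_{j=1}^{n-1}|p_j|e^{-c|p_j||d_j|}<\infty$ for every $c>0$.
\end{lemma}

\begin{proof}
We begin with the last statement. Given $m_1,d_1,\dots,m_{j-1},d_{j-1}$, the point $p_j=p_{j-1}-m_j\zeta^{k_j}$ runs through an arithmetic progression with step of modulus one. Hence
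\[
\sum_{m_j}\sum_{d_j\ne0}|p_j|e^{-c|p_j||d_j|}\le\frac2c\sum_{m_j}e^{-c|p_j|/2}\le C .
\]
We apply this for $j=n-1,\dots,1$ and note that $m_n$ is determined by $p_n=0$.

For small $\eta$ the cell problem reads $\mathbf e=-\eta\Pi\chi H(F+\mathbf e)$. Therefore
\[
A_{\alpha,J}=\Id+\sum_{q\ge1}(-1)^{q-1}\eta^q\big\langle\chi H(\Pi\chi H)^{q-1}\big\rangle .
\]
Put $B_q^J=\langle\chi H(\Gamma(\bD)\chi H)^{q-1}\rangle$. By \eqref{Pi}, the $q$-th mean value in the series equals $B_q^J$ plus a polynomial in $B_1^J,\dots,B^J_{q-1}$ and $\Gamma(e_3)$, and this polynomial does not depend on $J$.

Let $\widetilde K(\xi',s)=K(\xi',s)+\Gamma(e_3)\delta_0(s)$, with the Dirac mass $\delta_0$. The second formula in \eqref{conv}, applied to $\Gamma-\Gamma(e_3)$, and the definition of $T_s$ give, for bounded $h$ and $P\in\mathcal P$,
\begin{equation}\label{GammaD}
\Gamma(\bD)\big(h(\theta,z)w_P\big)=\sum_{l\in\Z}w_{t^lP}\int_I\widetilde K\big(e^{i(\theta+l\alpha)}P(\zeta),\,l+z'-z\big)\,h(\theta+l\alpha,z')\,dz' .
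\end{equation}
This also holds if $P(\zeta)=0$. Write $\chi=\sum_m\chi_m(z)e^{i\kappa my}$, and replace $\chi$ for the moment by a Fej\'er mean in $y$. Iterating \eqref{GammaD} and using \eqref{condmean} with $\beta=0$, we find that $B_q^J$ is the absolutely convergent sum, over all chains of length $q$ with $\ord P\ge J$, of
\begin{equation}\label{weight}
\int_{\mathbb S}\int_{I^q}\ \prod_{j=1}^q\chi_{m_j}(z_j)\ \ H\prod_{j=1}^{q-1}\Big(\widetilde K\big(\kappa e^{i\theta}p_j,\ d_j+z_{j+1}-z_j\big)H\Big)\,dz\,d\nu(\theta).
\end{equation}
By rotational invariance, the $(N,N)$ entry of the integrand does not depend on $\theta$.

Assume first that $\nu$ is the same for $J$ and $J'$. Then $B_q^J=B_q^{J'}$ for $q<n$, and $B_n^J-B_n^{J'}$ is the sum of \eqref{weight} over $\mathcal C$. The measures $\nu$ differ only if $J=1$ and $\zeta$ is a root of unity. In that case $n=2$ and $B_1^J=B_1^{J'}$, and the same formula holds for the $(N,N)$ entry of $B_2^J-B_2^{J'}$. For chains in $\mathcal C$ all $d_j$ are nonzero, so the Dirac masses do not contribute.

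The Fej\'er means converge to $\chi$ boundedly and in $L^2$, so the corresponding $B_q^J$ converge. In the sum over $\mathcal C$ we can pass to the limit by the bound \eqref{bound} below. Rescaling the cross-section of the fibre to the unit disc $U$, with coordinates $(\mathsf y_j,\mathsf z_j)$, we obtain the asserted expansion with
\[
\Phi(a,\kappa)=\sum_{\mathcal C}\int_{U^n}e^{-i\kappa a\sum_jm_j\mathsf y_j}\ N:\prod_{j=1}^{n-1}\Big(K\big(\kappa p_j,\ d_j+a(\mathsf z_{j+1}-\mathsf z_j)\big)H\Big)N\ d\mathsf y\,d\mathsf z .
\]
For $|a|<1/2$ the second argument of $K$ has the sign of $d_j$. By \eqref{kernel}, each term therefore extends to an entire function of $a$. Let $|\mathrm{Re}\,a|\le a_0<1/2$ and let $|\mathrm{Im}\,a|$ be small. Since $|m_j|\le|p_{j-1}|+|p_j|$, the integrand is then bounded by
\begin{equation}\label{bound}
C\prod_{j=1}^{n-1}|p_j|e^{-c|p_j||d_j|},
\end{equation}
with $c,C>0$ depending only on $a_0$, $\kappa$ and $n$. This bound is summable over $\mathcal C$. Hence $\Phi(\cdot,\kappa)$ is analytic, and setting $a=0$ gives \eqref{Phi0}.
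\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_distinct}]
We first examine $\Phi(0,\kappa)$. If $H=N\otimes N$, each term in \eqref{Phi0} is a product of $n-1$ factors \eqref{kernel33}. All nonzero terms thus have the same sign, and by Lemma~\ref{l_chain} there is at least one. So $\Phi(0,\kappa)\neq0$ for every $\kappa$.

If $H=\Id$, the terms need not have the same sign, and we use the dependence on $\kappa$. Inserting \eqref{kernel} in \eqref{Phi0} and collecting the powers of $\kappa$, we obtain
\begin{equation}\label{laplace}
\Phi(0,\kappa)=\pi^n\kappa^{n-1}\sum_{r=0}^{n-1}\kappa^r\int_0^\infty e^{-\kappa\tau}\,d\varsigma_r(\tau).
\end{equation}
Here the $\varsigma_r$ are purely atomic measures, independent of $\kappa$, to which a chain contributes an atom at $\tau=\sum_j|p_j||d_j|$. By the last statement of Lemma~\ref{l_series} the integrals converge absolutely for all $\kappa>0$, so $\Phi(0,\cdot)$ is analytic. Since $(v_1\cdot e_3)^2=(v_{n-1}\cdot e_3)^2=-1$, a chain with $p_1,\dots,p_{n-1}\neq0$ contributes to $\varsigma_{n-1}$ the mass
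\[
\Big(-\frac14\Big)^{n-1}\ \prod_{j=1}^{n-1}|p_j|^2|d_j|\ \prod_{j=1}^{n-2}(v_j\cdot v_{j+1})^2 ,
\]
and the other chains contribute nothing. These masses have a common sign, and by Lemma~\ref{l_chain} one of them is nonzero. Thus $\varsigma_{n-1}\neq0$.

Suppose that \eqref{laplace} vanishes for all $\kappa$, and divide it by $\kappa^{2n-2}$. For $l\geq1$, the product of $\kappa^{-l}$ with the Laplace transform of a measure is the Laplace transform of its $l$-fold primitive, which is a locally integrable function. By the uniqueness theorem for Laplace transforms, $\varsigma_{n-1}$ is then absolutely continuous. This is impossible for a nonzero atomic measure. Hence $\Phi(0,\kappa)=0$ for at most countably many $\kappa$.

In both cases, if $\Phi(0,\kappa)\ne0$, then $\Phi(a,\kappa)\neq0$ for all but countably many $a$, by analyticity. For such $a$, Lemma~\ref{l_series} shows that $A_{\alpha,J}-A_{\alpha,J'}$ does not vanish identically as a function of $(E_1,E_2)$. In case (ii) it does not vanish identically on the isotropic pairs, since $\Id$ is isotropic. The solution of the coercive linear problem \eqref{cell} depends analytically on $(E_1,E_2)$, and both sets of pairs are convex. So the difference vanishes only on a null set. There are countably many triples $(\zeta,J,J')$, and we take the union of the exceptional sets.
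\end{proof}

\begin{corollary}\label{c_final}
Suppose that the ply \eqref{fibre} separates resonances, and denote by $E^\ve_\alpha$ the plywood with constant twist $\alpha$.
\begin{itemize}
\item[(i)] The effective tensor $A_{\alpha,1}$ is continuous at $\alpha$ if and only if $e^{i\alpha}$ is transcendental.
\item[(ii)] Let $e^{i\alpha}$ be algebraic and $J\ge2$. If the twist is $\alpha+\ve^s$ with $1/J<s<1/(J-1)$, the limit is $A_{\alpha,J}$, and these limits are pairwise different. For $s=1/J$ the limit is a function of $x'$ which is not constant on $\R^2$.
\item[(iii)] For every positive function $r(\ve)\to0$ there is a residual set of angles $\alpha$ for which $d(E^\ve_\alpha,A_{\alpha,1})>r(\ve)$ along a sequence $\ve\to0$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{th_cont}, and the first statement in (ii) from Theorem~\ref{th_hom}. For the twist $\alpha+(\beta\ve)^{1/J}$, formula \eqref{measure} shows that the limit is $\mathcal F(\beta x')$, with a function $\mathcal F$ independent of $\beta$. Suppose that $\mathcal F$ is constant almost everywhere. Let $\beta$ tend to $0$ or to $\infty$ sufficiently slowly as $\ve\to0$. The limit is still $\mathcal F$, but by Theorem~\ref{th_hom} it equals $A_{\alpha,J}$ in the first case and $A_{\alpha,J+1}$ in the second. This is a contradiction.

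For (iii), let $O_q$ be the set of $\alpha$ such that $d(E^\ve_\alpha,A_{\alpha,\infty})>r(\ve)$ for some $\ve<1/q$. It is open, because $E^\ve_\alpha\in L^1(\Omega)$ and $A_{\alpha,\infty}$ are continuous in $\alpha$. It is dense, because it contains every resonant angle. The non-resonant angles in $\bigcap_qO_q$ have the required property.
\end{proof}

The proof of Theorem~\ref{th_distinct} also gives the size of the jumps at weak contrast. Outside the exceptional geometries, $N:(A_{\alpha,1}-A_{\alpha,\infty})N$ is of exact order $\eta^n$, where $n$ is the least number of terms in an integer relation between powers of $e^{i\alpha}$. Thus $n=2$ if $\alpha/\pi$ is rational, and $n=3$ if $\cos\alpha$ is rational but $\alpha/\pi$ is not.

\section{Conclusion}
We have determined the macroscopic elasticity of a twisted plywood for every twist rate. The locally-periodic model is the first in an infinite sequence of models. Each time the twist per ply passes one of the thresholds $\ve^{1/2},\ve^{1/3},\dots$, one more moir\'e pattern is averaged out and, in general, the effective tensor changes. The same sequence of transitions takes place around every angle with algebraic $e^{i\alpha}$. At all other angles a stack of fibre plies, although deterministic, has exactly the stiffness of a random one. Within any given tolerance, the random model is accurate for all but finitely many fixed angles.

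Theorems~\ref{th_hom} and~\ref{th_cont} hold for arbitrary periodic plies, and so cover twisted stacks of fabrics or honeycomb sheets. Theorem~\ref{th_mult} concerns general Fourier multipliers and can be used in the same way for other linear systems, such as heat conduction. Two questions remain open. The exceptional radii and moduli in Theorem~\ref{th_distinct} are not identified. Furthermore, Corollary~\ref{c_final} excludes a rate of convergence valid for all angles, and it would be interesting to obtain rates in terms of a transcendence measure for $e^{i\alpha}$.

\end{document}
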